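\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{exs}[theo]{Examples}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tF}{\tilde{\mathcal{F}}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\trg}{\mathrm{t}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[On the Almeida-Molino obstruction]
{On the Almeida-Molino obstruction for arbitrary Lie groupoids}
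\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses of compactness and completeness from the
Moerdijk-Mr\v{c}un criterion for developability of subalgebroids,
and determine the conditions which have to take their place.
\end{abstract}

\maketitle

\section*{Introduction}

A connected subgroup of a simply connected Lie group need not be closed,
and the leaves of a foliation of a simply connected manifold need not be
the fibers of a submersion. The theory of Lie groupoids treats these two
facts as one. Let $G$ be a Lie groupoid with Lie algebroid $\fg$ and
source-simply connected cover $\tG$. A subalgebroid $\fh\subset\fg$ is
called \emph{developable} when it is the algebroid of a closed
source-connected subgroupoid of $\tG$. This paper is about the relation
between developability and the integrability of Lie algebroids.

The relation goes back to Almeida and Molino \cite{AM}. The transverse
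vector fields of a transversely complete foliation $\cF$ of a compact
manifold $N$ are the sections of a transitive Lie algebroid
$\fb(N,\cF)$, and they showed that
\begin{equation}\label{eq:AM}
\text{$\cF$ is developable $\iff$ $\fb(N,\cF)$ is integrable.}
\end{equation}
For a single transversely complete foliation, compactness is known to be
unnecessary; see \cite{Mol88}, and also \cite{CF}, where the obstruction
is expressed by a monodromy group. Moerdijk and Mr\v{c}un
\cite[Theorem 1.8]{MMb} carried the result over to groupoids. Assuming
that $G$ is source-compact and that $\fh$ comes from a transversely
complete subgroupoid, they constructed an algebroid $\fb(G,\fh)$,
exhibited $\fh$ as the kernel of a Maurer-Cartan form with values in it,
and proved that
\begin{equation}\label{eq:MM}
\text{$\fh$ is developable $\iff$ $\fb(G,\fh)$ is integrable.}
\end{equation}
As they point out, the role of compactness is to make the source map a
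locally trivial bundle of foliations, so that (\ref{eq:MM}) reduces to
(\ref{eq:AM}) on one fiber.

We shall determine what happens when the two hypotheses are removed.
Suppose first that transverse completeness is kept, and that $G$ is any
Hausdorff Lie groupoid. We prove that \emph{(\ref{eq:MM}) holds for all
transversely complete subgroupoids of $G$ if and only if $\tG$ is
Hausdorff} (Theorem \ref{theo:tc}). No local triviality is needed.

Next, let $G$ and $\fh$ be arbitrary. We characterize the pairs for
which the algebroid $\fb(G,\fh)$ exists. For all of them, we show that
developability of $\fh$ implies integrability of $\fb(G,\fh)$, and that
the latter implies that $\fh$ integrates to an embedded subgroupoid of
$\tG$. The exact criterion (Theorem \ref{theo:main}) is
\begin{equation}\label{eq:new}
\text{$\fh$ is developable}\iff
\begin{cases}
\text{$\fb(G,\fh)$ is integrable,}\\
\text{its source-simply connected integral is Hausdorff,}\\
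\text{and the continuation property holds.}
\end{cases}
\end{equation}
The continuation property is a weak form of completeness which, unlike
transverse completeness, is necessary for developability. None of the
three conditions follows from the other two. In particular,
(\ref{eq:MM}) becomes false if either of its hypotheses is simply
deleted. For a single foliation, we obtain an extension of
(\ref{eq:AM}) to all locally transversely parallelizable foliations,
complete or not.

In this generality the problem cannot be solved one fiber at a time.
Instead of reducing it to (\ref{eq:AM}), we build the integral of
$\fb(G,\fh)$ directly from the space of cosets in $\tG$. Several of the
ideas involved are due to others. The construction of $\fb(G,\fh)$ and of
the Maurer-Cartan form follows \cite{Mol88,MMb}. The principle that a
complete realization forces integrability is found in the work of
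Fernandes and Struchiner \cite{FS1,FS2} and of \'Alvarez \cite{Alv}; we
prove the version that we need, in which the realization may be
non-Hausdorff. Our complete forms are close relatives of the Ehresmann
connections of Blumenthal and Hebda \cite{BH} and of the algebroid
fibrations of Brahic and Zhu \cite{BZ}, for which the latter authors
obtained an exact homotopy sequence.

Section \ref{sec:1} contains the definitions, the main theorems and the
examples which show that they are sharp. The next two sections make no
use of the multiplication in $G$. In Section \ref{sec:2} we construct the
algebroid of a foliated submersion and study the lifting of its paths. In
Section \ref{sec:3} we compare its integral with the space of leaves of
the fiberwise universal cover. The main theorems are deduced in
Section \ref{sec:4}.

\section{Transverse forms and developable subalgebroids}\label{sec:1}

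Manifolds are second countable, but need not be Hausdorff. The letter $M$
denotes a connected Hausdorff manifold. Lie groupoids, including
subgroupoids, are source-connected and have Hausdorff base and
source-fibers. Subgroupoids and subalgebroids are taken over the whole
base.

Let $G$ be a Lie groupoid over $M$ with source map $\src$ and algebroid
$\fg$. A subalgebroid $\fh\subset\fg$ extends by right translation to
foliations $\cF(\fh)$ of $G$ and $\tF(\fh)$ of $\tG$. A foliation is
\emph{weakly simple} if its space of leaves is a manifold for which the
quotient map is a submersion, and \emph{strictly simple} if this manifold
is moreover Hausdorff. We shall use the following result.

\begin{prop}[{\cite[Propositions 3.1 and 3.2]{MMa}}]\label{prop:MM}
The subalgebroid $\fh$ integrates to an embedded subgroupoid of $\tG$ if
and only if $\tF(\fh)$ is weakly simple. It is developable if and only if
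$\tF(\fh)$ is strictly simple.
\end{prop}

By a \emph{foliated submersion} $s\colon(N,\cF)\to M$ we mean a
surjective submersion with connected Hausdorff fibers $N_x$, together
with a foliation $\cF$ contained in the vertical bundle
$T^s(N)=\ker(ds)$. The main example is $\src\colon(G,\cF(\fh))\to M$.
A vector field $Y$ is \emph{projectable} if $[X,Y]$ is tangent to $\cF$
whenever $X$ is. A section of $\nu^s=T^s(N)/\cF$ is \emph{parallel} if it
is locally represented by projectable vector fields.

\begin{dfn}\label{dfn:form}
Let $s\colon(N,\cF)\to M$ be a foliated submersion.

(1) A \emph{transverse form} is a morphism of Lie algebroids
$\omega\colon T^s(N)\to\fb$ which is surjective on each fiber and has
kernel $\cF$. Its base map $\pi\colon N\to W$ is required to be a
surjective submersion onto a Hausdorff manifold, with
$s=\bar s\circ\pi$ for a map $\bar s\colon W\to M$. The form is
\emph{basic} if each leaf of $\cF$ is dense in a fiber of $\pi$.

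(2) The foliated submersion is \emph{transversely regular} if
\begin{enumerate}
\item[(R1)] the closures of the leaves are the fibers of a submersion
onto a Hausdorff manifold, and
\item[(R2)] the global parallel sections span $\nu^s$ at every point.
\end{enumerate}
If this holds for $(G,\cF(\fh))$, we call $\fh$ \emph{transversely
regular in $G$}.
\end{dfn}

Part (i) of \cite[Theorem 1.8]{MMb} provides a basic transverse form.
When $M$ is a point, (R2) says that $\cF$ is locally transversely
parallelizable.

A \emph{$\fb$-path} is a smooth path $a\colon[0,1]\to\fb$, over a path
$\gamma$ in $W$, such that $\an(a)=\dot\gamma$, where $\an$ is the
anchor. A \emph{lift} of $a$ is a smooth path $c$ in a fiber $N_x$ with
$\omega(\dot c)=a$. We write $\tN_x$ for the universal cover of $N_x$,
and keep the letter $\omega$ for the pull-back of the form.

\begin{dfn}\label{dfn:complete}
(1) A transverse form $\omega$ has the \emph{continuation property} if
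any two smooth paths $c,c'$ in $\tN_x$ which satisfy
$\omega(\dot c)=\omega(\dot c')$ and start on a common leaf also end on a
common leaf, for all $x\in M$.

(2) It is \emph{complete} if, for any $\fb$-path $a$ over $\gamma$ and
any $\tau_0\in[0,1]$, there is a smooth family of diffeomorphisms
$$\Phi_\tau\colon\pi^{-1}(\gamma(\tau_0))\longrightarrow
\pi^{-1}(\gamma(\tau)),\qquad \Phi_{\tau_0}=\id,$$
defined for $\tau$ near $\tau_0$, such that each $\Phi_\tau$ maps leaves
onto leaves and each path $\tau\mapsto\Phi_\tau(y)$ lifts $a$.
\end{dfn}

In terms of $N_x$, condition (1) says that a leafwise path, extended at
its two ends along lifts of the same $\fb$-path, is still homotopic in
$N_x$, with fixed end points, to a leafwise path. We shall see that (2)
implies (1).

If $\fg$ acts on a Lie algebroid $\fb$, a \emph{Maurer-Cartan form} in
the sense of \cite{MMb} is the $\fb$-component of a morphism
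$\fg\to\fg\ltimes\fb$ which splits the projection onto $\fg$. The
following is our main result.

\begin{theo}\label{theo:main}
Let $G$ be any Lie groupoid, and let $\fh$ be any subalgebroid of its Lie
algebroid $\fg$.

\textup{(i)} There exists a basic transverse form
$\omega\colon T^{\src}(G)\to\fb(G,\fh)$ with kernel $\cF(\fh)$ if and
only if $\fh$ is transversely regular in $G$. It is unique up to
isomorphism, and $\fb(G,\fh)$ is a regular Lie algebroid.

\noindent Whenever this form exists, the following statements hold.

\textup{(ii)} There are a natural action of $\fg$ on $\fb(G,\fh)$ and a
Maurer-Cartan form $\fg\to\fb(G,\fh)$ with kernel $\fh$.

\textup{(iii)} If $\fh$ is developable, then $\fb(G,\fh)$ is integrable.
If $\fb(G,\fh)$ is integrable, then $\fh$ integrates to an embedded
subgroupoid of $\tG$.

\textup{(iv)} The subalgebroid $\fh$ is developable if and only if
$\omega$ has the continuation property and $\fb(G,\fh)$ is the algebroid
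of a Hausdorff source-simply connected Lie groupoid.
\end{theo}

For complete forms, the closures of the leaves need not form a
foliation at all.

\begin{theo}\label{theo:complete}
Let $G$ be any Lie groupoid, and suppose that $\cF(\fh)$ is the kernel of
a transverse form $\omega\colon T^{\src}(G)\to\fb$, not necessarily
basic. Assume that $\omega$ is complete, which is automatic if the
source-fibers of $G$ are compact. Then $\fh$ integrates to an embedded
subgroupoid of $\tG$ if and only if $\fb$ is integrable. In this case,
$\fh$ is developable if and only if the source-simply connected integral
of $\fb$ is Hausdorff.
\end{theo}

A foliation of a Hausdorff manifold is \emph{transversely complete} if
each tangent vector is a value of a complete projectable vector field. A
subgroupoid $H$ of a Hausdorff groupoid $G$ is transversely complete if
the foliation $\cF(\fh)$ given by its algebroid is.

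\begin{theo}\label{theo:tc}
Let $G$ be a Hausdorff Lie groupoid. The algebroid $\fh$ of any
transversely complete subgroupoid is transversely regular in $G$, and its
basic form is complete, so that both preceding theorems apply. Moreover,
the following conditions on $G$ are equivalent:
\begin{enumerate}
\item[(a)] The groupoid $\tG$ is Hausdorff.
\item[(b)] For every transversely complete subgroupoid of $G$, the
algebroid $\fh$ is developable if and only if $\fb(G,\fh)$ is integrable.
\end{enumerate}
\end{theo}

Condition (a) is studied in \cite{dHL} in terms of vanishing cycles. It
holds whenever the source map is locally trivial, and so in particular if
$G$ is source-compact. Thus \cite[Theorem 1.8]{MMb} is a special case of
Theorem \ref{theo:tc}.

By the criterion of Crainic and Fernandes \cite{CF}, a Lie algebroid is
integrable if all its isotropy Lie algebras have trivial center, or if
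$\pi_2$ of each of its orbits is a torsion group. The orbits of
$\fb(G,\fh)$ are the fibers of $W=G/\bar H\to M$. This gives the
following extension of \cite[Corollary 1.9]{MMb}, in which $G$ is
source-compact and these fibers are points.

\begin{cor}
Suppose that $G$ and $\tG$ are Hausdorff. A transversely complete
subgroupoid $H$ is developable if the isotropy Lie algebras of
$\fb(G,\fh)$ have trivial center, or if $\pi_2$ of each fiber of
$G/\bar H\to M$ is a torsion group.
\end{cor}

For a single foliation, condition (R1) need not be assumed either.

\begin{cor}\label{cor:fol}
Let $\cF$ be a locally transversely parallelizable foliation of a
connected Hausdorff manifold $N$. The lift of $\cF$ to the universal
cover is strictly simple if and only if $\cF$ satisfies \textup{(R1)},
its basic form $T(N)\to\fb(N,\cF)$ has the continuation property, and
$\fb(N,\cF)$ is integrable.
\end{cor}

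The three theorems and Corollary \ref{cor:fol} will be proved in
Section \ref{sec:4}. In each of the first three examples below, one of
the conditions in (\ref{eq:new}) is solely responsible for the failure of
developability.

\begin{exs}\label{exs}
(1) Let $M=\RR^3\setminus\{0\}$, and let $G=M\times_\RR M$ be defined by
the third coordinate. Then $G$ is Hausdorff, while $\tG$, the monodromy
groupoid of the foliation by horizontal planes, is well known not to be.
The unit subgroupoid is transversely complete and
$\fb(G,0)=T^{\src}(G)$ is integrable, but $\fh=0$ is not developable.

(2) Let $M$ be a $2$-torus with one point removed, let $G=M\times M$, and
let $\fh$ be the kernel of $dx+\sqrt2\,dy$. All leaves are dense in $M$,
so this closed form defines a basic form with values in the bundle of Lie
algebras $M\times\RR$, whose source-simply connected integral is
Hausdorff. Draw a small parallelogram around the puncture, with two sides
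along leaves. The other two sides lift the same $\fb$-path. The boundary
is not contractible in $M$ and the leaves are simply connected, so the
continuation property fails. Hence $\fh$ is not developable.

(3) Let $G$ be the trivial bundle of groups over $\RR$ with fiber
$\SU(2)\times(\RR/2\pi\ZZ)^2$. Put $A=\mathrm{diag}(i,-i)$ and
$$\fh_t=\{(aA,b,c)\mid ta+b+\sqrt2\,c=0\},\qquad t\in\RR.$$
The closures of the leaves are the cosets of a maximal torus, and left
invariant vector fields give (R2). So $\fh$ is transversely regular, and
its basic form is complete because $G$ is source-compact. Each $\fh_t$
integrates to a closed subgroup of $\SU(2)\times\RR^2$. For small
$t\neq0$, this subgroup contains the element $(1,-2\pi t,0)$, which is
close to the unit but off its plaque. Hence $\tF(\fh)$ is not weakly
simple. It follows that $\fb(G,\fh)$ is not integrable, although its
restriction to each orbit is. The circle $\exp(\RR A)$ over $t=0$ has
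non-trivial holonomy, so $\cF(\fh)$ is not transversely complete.

(4) Foliate $K=\SU(2)\times\SU(2)$ by the cosets of a line which is dense
in a maximal torus. Remove one leaf closure in $K\times\{0\}$ from
$K\times\RR$, call the result $M$, and put $G=M\times_\RR M$. Then
$G=\tG$ is Hausdorff. The induced foliation of $G$ is transversely
complete, since $G$ is an open union of compact leaf closures in
$K\times K\times\RR$. Thus (\ref{eq:MM}) holds by Theorem \ref{theo:tc},
although the source map, having both compact and non-compact fibers, is
not locally trivial.

(5) A transverse form implies (R2), hence triviality of the holonomy in
each source-fiber. So the Reeb foliation, as a subalgebroid of $T(S^3)$,
is not the kernel of any transverse form. On the other hand, every
developable $\fh$ is transversely regular in $\tG$: the vertical
differential of $\tG\to\tG/\tF(\fh)$ is a basic form. Thus a subalgebroid
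of $\fg$ is developable if and only if it satisfies the conditions of
Theorem \ref{theo:main} (i) and (iv) in some groupoid integrating $\fg$.
Transverse completeness is not necessary in this sense, as the horizontal
planes in $\RR^3\setminus\{0\}$ show.
\end{exs}

One might hope that, for a subgroupoid of a source-compact groupoid, it
suffices to assume transverse completeness on each source-fiber and to
test the algebroids of the fibers one by one. The following variant of
Thurston's example in \cite{Sul} rules this out.

\begin{ex}
Let $L$ be the semi-direct product of $\SU(2)$ with the Heisenberg group
$\CC^2\times\RR$, and let $\Lambda$ be a lattice in the latter. With $A$
as above and $v=(1,0)\in\CC^2$, put
$$X_t=t^2A+t[v,A]+\tfrac12[v,[v,A]].$$
Then $X_0$ is central and non-zero, while
$X_t=\mathrm{Ad}(\exp(v/t))(t^2A)$ for $t\neq0$. Let $Y$ generate a dense
line in a maximal torus of $K=\SU(2)\times\SU(2)$. Left translation by
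$\exp(\tau V_t)$, where $V_t=(X_t,t^3,Y)$, is a flow without closed
orbits on the compact manifold $P=L/\Lambda\times\RR/\ZZ\times K$.
Together, these flows define a subgroupoid $H$ of the source-compact
groupoid $P\times P\times\RR$ over $P\times\RR$.

For each $t$ the flow is part of a free action of a torus on $P$, so it
is transversely complete. It is also developable, because
$\exp(\RR V_t)$ is closed in $L\times\RR\times K$: use the second factor
for $t\neq0$ and the first for $t=0$. Now choose $\tau_n\to\infty$ with
$\exp(\tau_nY)\to1$, and put $t_n=\sqrt{2\pi/\tau_n}$. Then
$$\exp(\tau_nV_{t_n})=(1,\,2\pi t_n,\,\exp(\tau_nY))\longrightarrow1.$$
So every small foliation chart around the corresponding unit of $\tG$
meets some leaf in two plaques, and $H$ is not developable.
\end{ex}

\section{Transverse forms on foliated submersions}\label{sec:2}

Fix a foliated submersion $s\colon(N,\cF)\to M$. We first collect some
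elementary properties of a transverse form $\omega\colon T^s(N)\to\fb$
over $\pi\colon N\to W$. Say that a local vertical vector field $Y$
\emph{covers} a local section $\xi$ of $\fb$ if
$\omega\circ Y=\xi\circ\pi$. Since $\omega$ is surjective on fibers, to
say that it is a morphism amounts to two conditions \cite{HM}: we have
$\an\circ\omega=d\pi$, and $[Y,Y']$ covers $[\xi,\xi']$ whenever $Y$ and
$Y'$ cover $\xi$ and $\xi'$.

By the first condition, $\pi$ is constant on leaves, and $\fb$ is a
regular algebroid whose orbits are the fibers $W_x$ of $\bar s$. By the
second, a vector field which covers a section is projectable, because the
fields tangent to $\cF$ are exactly those which cover zero. Therefore, if
$q\colon O\to S$ is a surjective submersion whose fibers are the leaves
of an open subset $O\subset N$, then
\begin{equation}\label{eq:descent}
\omega|_O=\theta\circ dq
\end{equation}
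for a morphism $\theta$, defined on the vertical bundle of $S\to M$,
which is bijective on fibers. Each section $\xi$ of $\fb$ is covered by a
unique vector field $\xi_S$ on $S$.

Any $\fb$-path $a$ over $\gamma$ can be written as
$a(\tau)=\xi_\tau(\gamma(\tau))$ for a time-dependent section
$\xi_\tau$. Its lifts to $S$ are the integral curves of $(\xi_\tau)_S$
which lie over $\gamma(\tau)$ at one time $\tau$, and hence at all times.
Taking for $O$ a foliation chart, we see that
\begin{enumerate}
\item[($*$)] two lifts of $a$ which agree at $\tau_0$ lie on a common
plaque at each time near $\tau_0$.
\end{enumerate}

The next proposition is the construction of \cite{Mol88,MMb}, reduced to
the hypotheses which it requires.

\begin{prop}\label{prop:basic}
A foliated submersion has a basic transverse form if and only if it is
transversely regular. The form is unique up to a unique isomorphism, and
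it restricts to the basic form of each fiber $N_x$.
\end{prop}

\begin{proof}
A basic form gives (R1) by definition. It also identifies $\nu^s$ with
$\pi^*\fb$, and sections of $\fb$ pull back to parallel sections, which
gives (R2).

Conversely, let $\pi\colon N\to W$ be the submersion in (R1). The map $s$
is constant on leaf closures, so it factors through $\pi$. For
$U\subset W$ open, let $l(U)$ be the $C^\infty(U)$-module of parallel
sections over $\pi^{-1}(U)$. A parallel section which vanishes at a point
vanishes on the leaf through that point, hence on a whole fiber of
$\pi$. Choose parallel sections $\bar Y_1,\dots,\bar Y_r$ which form a
basis at a given point. Applying the last observation to their constant
linear combinations, we find that the open set on which they form a basis
is of the form $\pi^{-1}(U)$. The coefficients of an element of $l(U)$ in
this frame are constant on leaves, hence on the fibers of $\pi$, and so
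they belong to $C^\infty(U)$. Thus $l$ is the sheaf of sections of a
vector bundle $\fb$ over $W$, and $\pi^*\fb=\nu^s$.

The bracket of projectable vector fields induces a Lie bracket on $l$. If
$Y$ locally represents an element of $l(U)$ and $f\in C^\infty(U)$, then
$Y(f\circ\pi)$ is independent of the representative and constant on
leaves, hence is a function on $U$. This defines the anchor, and the
Leibniz rule is inherited from vector fields. By construction,
$T^s(N)\to\nu^s\to\fb$ is a basic form.

For any basic form, pull-back identifies the sections of its target with
$l$, compatibly with brackets and anchors. This proves uniqueness. The
last assertion holds because the restriction of a basic form to $N_x$ is
again basic.
\end{proof}

The next lemma shows that density of the leaves can stand in for
completeness.

\begin{lem}\label{lem:lift}
Let $\omega$ be basic or complete, and let $a$ be a $\fb$-path over
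$\gamma$. Each $\tau_0\in[0,1]$ has a connected neighbourhood $J$ in
$[0,1]$ with the following property: for any $\tau\in J$ and any leaf
$L\subset\pi^{-1}(\gamma(\tau))$, there is a lift $c$ of $a|_J$ with
$c(\tau)\in L$.
\end{lem}

\begin{proof}
If $\omega$ is complete, use the paths $\tau\mapsto\Phi_\tau(y)$. Suppose
that $\omega$ is basic, and let $\gamma$ lie in $W_x$. Choose $\xi_\tau$
as above. Using a splitting of $\omega$ over $N_x$, cover $\xi_\tau$ by a
time-dependent vector field $Y_\tau$ on $N_x$. There are an open set
$O\subset N_x$ which meets $\pi^{-1}(\gamma(\tau_0))$, and an interval
$J$, such that the flow $\phi_\tau$ of $Y_\tau$ from time $\tau_0$ is
defined on $O$ for all $\tau\in J$. This flow projects to the flow of
$\an(\xi_\tau)$. Hence the trajectories which start in
$O\cap\pi^{-1}(\gamma(\tau_0))$ are lifts of $a|_J$, and at time $\tau$
they fill $\phi_\tau(O)\cap\pi^{-1}(\gamma(\tau))$. This is a non-empty
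open subset of the fiber in which $L$ is dense, so it meets $L$.
\end{proof}

\begin{lem}\label{lem:cont}
A complete transverse form has the continuation property.
\end{lem}

\begin{proof}
Let $c,c'$ be paths in $\tN_x$ with $\omega(\dot c)=\omega(\dot c')=a$,
and write $\sim$ for the relation of lying on a common leaf. Fix
$\tau_0$. By the covering homotopy property, the family $\Phi_\tau$ lifts
to a family of diffeomorphisms $\tilde\Phi_\tau$ between the inverse
images in $\tN_x$, with $\tilde\Phi_{\tau_0}=\id$. These map leaves onto
leaves. By ($*$), for $\tau$ near $\tau_0$ we have
$c(\tau)\sim\tilde\Phi_\tau(c(\tau_0))$ and
$c'(\tau)\sim\tilde\Phi_\tau(c'(\tau_0))$. So $c(\tau)\sim c'(\tau)$ if
and only if $c(\tau_0)\sim c'(\tau_0)$. The lemma follows because $[0,1]$
is connected.
\end{proof}

Suppose that $N$ is Hausdorff and that $\cF$ is transversely complete, of
codimension $k$. Given $y\in N$, choose $k$ complete projectable vector
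fields which span the normal space at $y$, and compose their flows. We
obtain a smooth family of automorphisms
\begin{equation}\label{eq:E}
E_t\colon(N,\cF)\longrightarrow(N,\cF),\qquad t\in\RR^k,\quad E_0=\id,
\end{equation}
such that $t\mapsto E_t(y)$ embeds a neighbourhood of $0$ as a transversal
to $\cF$. These automorphisms need not preserve the fibration $s$.

\begin{prop}\label{prop:tc}
\textup{(i)} If the fibers of $s$ are compact, every transverse form is
complete.

\textup{(ii)} If $N$ is Hausdorff and $\cF$ is transversely complete,
then $(N,\cF)\to M$ is transversely regular and its basic form is
complete.
\end{prop}

\begin{proof}
(i) The field $Y_\tau$ in the proof of Lemma \ref{lem:lift} is
projectable, and its flow is now defined on all of $N_x$. Restrict this
flow to $\pi^{-1}(\gamma(\tau_0))$.

(ii) By Molino's structure theorem \cite{Mol77,Mol88}, the leaf closures
of a transversely complete foliation of a connected Hausdorff manifold
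are the fibers of a fiber bundle $\pi\colon N\to W$ with Hausdorff base.
So $(N,\cF)$ is transversely regular over a point, and has a basic form
$\omega_0\colon T(N)\to\fa$ over $\pi$. Write $s=\bar s\circ\pi$. The
anchor of $\fa$ is surjective, so $\fb=\ker(d\bar s\circ\an)$ is a
subalgebroid, and $\omega_0^{-1}(\fb)=T^s(N)$. Thus $\omega_0$ restricts
to a basic form $\omega\colon T^s(N)\to\fb$.

Let $a$ be a $\fb$-path over $\gamma$, let
$y\in\pi^{-1}(\gamma(\tau_0))$, and take the family (\ref{eq:E}) at $y$.
On the transversal which it defines, $\omega_0$ is bijective on fibers.
Near $\tau_0$, the path $a$ therefore has an $\omega_0$-lift of the form
$E_{t(\tau)}(y)$, with $t(\tau_0)=0$. Put $\Phi_\tau=E_{t(\tau)}$. This
automorphism permutes the leaf closures, so it maps
$\pi^{-1}(\gamma(\tau_0))$ onto $\pi^{-1}(\gamma(\tau))$. The vector
field $V_\tau$ which generates the isotopy $\Phi_\tau$ is projectable, so
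$\omega_0\circ V_\tau$ is constant on the fibers of $\pi$. Its value at
$\Phi_\tau(y)$ is $a(\tau)\in\fb$. Hence all trajectories which start in
$\pi^{-1}(\gamma(\tau_0))$ are vertical and lift $a$.
\end{proof}

\section{Developability of foliated submersions}\label{sec:3}

In this section $\fb$ is the target of a transverse form, with base
$\bar s\colon W\to M$. All transverse forms with values in $\fb$ are
understood to induce this same map $\bar s$. We first explain how to
recover the integral of $\fb$ from a realization, and then show that a
space of leaves provides one.

\subsection{Complete realizations}

A \emph{complete realization} of $\fb$ is a foliated submersion $S\to M$,
foliated by points, together with a transverse form $\theta$ with values
in $\fb$ and base map $\rho\colon S\to W$, such that every $\fb$-path
over $\gamma$ has a lift starting at any given point of
$\rho^{-1}(\gamma(0))$. In particular, $\theta$ is bijective on fibers.
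The fibers $S_x$ are Hausdorff, but $S$ need not be.

\begin{lem}\label{lem:dev}
Let $(S,\theta)$ be a complete realization of $\fb$. Let
$s\colon X\to M$ be a foliated submersion with simply connected fibers,
and let $\omega\colon T^s(X)\to\fb$ be a transverse form over $\pi$. For
any $z\in S_x$ and $y\in X_x$ with $\rho(z)=\pi(y)$, there is a unique
smooth map
$$f_{z,y}\colon X_x\longrightarrow S_x\qquad\text{with}\qquad
f_{z,y}(y)=z,\quad\theta\circ df_{z,y}=\omega.$$
The map $F(z,y,y')=f_{z,y}(y')$ is smooth on $S\times_WX\times_MX$.
\end{lem}

\begin{proof}
For the first assertion we use Cartan's method of the graph. On
$X_x\times_{W_x}S_x$, the pairs $(v,v')$ with $\omega(v)=\theta(v')$ form
a distribution which projects isomorphically onto $T(X_x)$. It is locally
spanned by the fields $(Y,\xi_S)$, where $Y$ covers $\xi$. These are
closed under brackets, so the distribution is a flat Ehresmann connection
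over $X_x$. Every smooth path $c$ in $X_x$ has a horizontal lift with any
initial point, because the $\fb$-path $\omega(\dot c)$ lifts to $S_x$.
The leaves of the connection are therefore covering spaces of $X_x$, and
hence graphs. The leaf through $(y,z)$ is the graph of the unique map
with the stated properties.

Next we show that $F$ is smooth near any point $(z_1,y_1,y_1)$. Choose a
frame $Y_1,\dots,Y_n$ of $T^s(X)$ near $y_1$ whose members cover sections
$\xi_1,\dots,\xi_n$, some of which may be zero. Each map $f_{z,y}$
relates $Y_i$ to $Z_i=(\xi_i)_S$. Hence
$$F\Big(z,\;y,\;\exp\big(\textstyle\sum t_iY_i\big)(y)\Big)
=\exp\big(\textstyle\sum t_iZ_i\big)(z)$$
for small $t$ and for $(z,y)$ near $(z_1,y_1)$, where the flows are
computed in charts around $y_1$ and $z_1$. As
$(y,t)\mapsto(y,\exp(\sum t_iY_i)(y))$ parametrizes a neighbourhood of
$(y_1,y_1)$ in $X\times_MX$, the claim follows.

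Now fix $(z_0,y_0)$ over $x$, and put $f=f_{z_0,y_0}$. Let $D$ be the set
of those $y'\in X_x$ for which $F$ is smooth near $(z_0,y_0,y')$. It is
open and contains $y_0$. Let $y_1$ be in its closure. Since $F$ is smooth
near $(f(y_1),y_1,y_1)$, it is smooth near $(f(y_2),y_2,y_1)$ for some
$y_2\in D$. Take a local section $\sigma$ of $s$ through $y_2$. By
uniqueness,
$$F(z,y,y')=F\big(F(z,y,\sigma s(y)),\;\sigma s(y),\;y'\big),$$
and the right hand side is smooth near $(z_0,y_0,y_1)$. So $D$ is closed,
and $D=X_x$.
\end{proof}

The following is the variant of the results of \cite{Alv,FS1,FS2} which
was mentioned in the introduction.

\begin{prop}\label{prop:int}
If $\fb$ has a complete realization $S$ with simply connected fibers,
then $\fb$ is integrable. Its source-simply connected integral is
Hausdorff if and only if $S$ is.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dev} with $X=S$. By uniqueness, the maps $f_{z,y}$
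over $x$ form a group $A_x$ of diffeomorphisms of $S_x$, which acts
simply transitively on each fiber of $\rho$ in $S_x$. Let $B$ be the
disjoint union of the sets $(S_x\times S_x)/A_x$. It is a groupoid over
$W$, with
$$\src[z,y]=\rho(y),\qquad\trg[z,y]=\rho(z),\qquad
[z,y][z',y']=[F(z',y,z),y'].$$
A local section $\sigma\colon U\to S$ of $\rho$ gives a bijection
\begin{equation}\label{eq:chart}
S\times_MU\longrightarrow\src^{-1}(U),\qquad(z,w)\mapsto[z,\sigma(w)].
\end{equation}
The transition map to the bijection given by another section $\sigma'$ is
$(z,w)\mapsto(F(\sigma'(w),\sigma(w),z),w)$, which is smooth. So $B$ is a
manifold and $\src$ is a submersion. In terms of (\ref{eq:chart}), the
quotient map $S\times_MS\to B$ is
$(z,y)\mapsto(F(\sigma\rho(y),y,z),\rho(y))$. It is thus smooth, and it
has smooth local sections. It follows that all structure maps of $B$ are
smooth.

For $y\in S_x$, the map $z\mapsto[z,y]$ identifies $S_x$ with the
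source-fiber over $\rho(y)$, which is therefore Hausdorff and simply
connected. As $\theta$ is $A_x$-invariant, it induces an isomorphism of
vector bundles from the algebroid of $B$ to $\fb$. Under our
identifications, the right translation $[z,y]\mapsto[z,y']$ is the
identity of $S_x$, and the target map is $\rho$. So the right invariant
vector field given by a section $\xi$ of $\fb$ is $\xi_S$ on each
source-fiber. Since $[\xi_S,\xi'_S]=[\xi,\xi']_S$ and
$d\rho(\xi_S)=\an(\xi)$, the algebroid of $B$ is $\fb$.

Finally, $W$ is Hausdorff, so $B$ is Hausdorff if and only if all the
spaces $S\times_MU$ are. Since $M$ is Hausdorff and $\bar s$ has local
sections, this holds if and only if $S$ is Hausdorff.
\end{proof}

\subsection{The fiberwise universal cover}

Let $s\colon(N,\cF)\to M$ be a foliated submersion. Suppose that we are
given a local diffeomorphism $p\colon\tN\to N$ which restricts to the
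universal covering $\tN_x\to N_x$ for each $x$, and a smooth section
$u\colon M\to\tN$ of $s\circ p$. Write $\tF=p^*\cF$. This applies to
$\tG\to G$ with its unit section, and to the usual universal cover if $M$
is a point. In general $p$ is not a covering projection.

\begin{theo}\label{theo:key}
Let $\omega\colon T^s(N)\to\fb$ be a transverse form, and let
$S=\tN/\tF$.

\textup{(i)} If $\fb$ is integrable, then $\tF$ is weakly simple.

\textup{(ii)} If $\tF$ is strictly simple, then $\omega$ has the
continuation property.

\textup{(iii)} Suppose that $\omega$ is basic or complete, that it has
the continuation property, and that $\tF$ is weakly simple. Then $S$ is a
complete realization of $\fb$ with simply connected fibers. In
particular, the fibers $S_x$ are Hausdorff, $\fb$ is integrable, and its
source-simply connected integral is Hausdorff if and only if $\tF$ is
strictly simple.
\end{theo}

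\begin{proof}
(i) Let $B$ integrate $\fb$, put $\alpha=\pi\circ p\circ u$, and let
$$B_\alpha=\{(x,b)\in M\times B\mid\alpha(x)=\src(b)\}.$$
The projection $B_\alpha\to M$ is a submersion whose fibers are
source-fibers of $B$. The target map sends the fiber over $x$
submersively onto the orbit $W_x$, so it is a surjective submersion
$B_\alpha\to W$. Right translation to the units is a transverse form over
this map, bijective on fibers. Every $\fb$-path is the right logarithmic
derivative of a path in a source-fiber of $B$ which starts at a unit
\cite[Proposition 1.1]{CF}, and the right translates of this path give
lifts with all other initial points. So $B_\alpha$ is a complete
realization. Lemma \ref{lem:dev}, applied to $X=\tN$, yields a smooth map
$$\Omega\colon\tN\longrightarrow B_\alpha,\qquad
\Omega(y)=F\big((x,1_{\alpha(x)}),\,u(x),\,y\big)
\quad\text{for }y\in\tN_x.$$
It is a map over $M$, and its vertical derivative corresponds to
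$\omega$. Hence it is a submersion with $\ker(d\Omega)=\tF$. Each leaf
then meets a small foliation chart in at most one plaque, so $\tF$ is
weakly simple.

In the rest of the proof, $q\colon\tN\to S$ is the quotient submersion,
$\theta$ is the form given by (\ref{eq:descent}), and
$\rho\colon S\to W$ is its base map.

(ii) Two paths as in Definition \ref{dfn:complete} (1) project to
integral curves of the same field $(\xi_\tau)_S$ with the same initial
point. Since $S$ is Hausdorff, these curves coincide.

(iii) We proceed in four steps.

\emph{Lifts to $S$ are unique.} Let $c,c'$ be lifts to $S$ of the same
$\fb$-path, defined on an interval. Near any given time we can lift both
to $\tN_x$, by local sections of $q$. The continuation property, applied
to subintervals in either direction, shows that the set on which $c=c'$
is open and closed. So two lifts which agree at one time agree
everywhere.

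\emph{Each $S_x$ is Hausdorff.} Suppose that a sequence $z_n$ in $S_x$
converges to both $z$ and $z'$. Then $\rho(z)=\rho(z')$. Choose a frame
$e_1,\dots,e_r$ of $\fb$ near this point, and put
$Z_t=(\sum t_ie_i)_S$ for $t\in\RR^r$. In a chart around $z$, the inverse
function theorem gives $t^{(n)}\to0$ such that, for large $n$, an
integral curve of $Z_{t^{(n)}}$ runs from $z_n$ to $z$ in unit time. In a
chart around $z'$, for large $n$, the same field has an integral curve
which runs in unit time from $z_n$ to a point $z'_n$, and $z'_n\to z'$.
Both curves project to the same integral curve in the Hausdorff manifold
$W$, so they lift the same $\fb$-path. By the first step $z'_n=z$. Thus
$z$ lies in every neighbourhood of $z'$, and $z=z'$.

\emph{Lifts to $S$ exist.} Let $a$ be a $\fb$-path over $\gamma$, and let
$J$ be an interval as in Lemma \ref{lem:lift}. Each leaf of $\tF$ maps
onto a leaf of $\cF$, and paths in $N_x$ lift to $\tN_x$. Hence for
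$\tau\in J$, every point of $\rho^{-1}(\gamma(\tau))$ is the value at
$\tau$ of a lift of $a$ to $S$ defined on all of $J$. Subdivide $[0,1]$
into intervals each contained in the interior of such a $J$. Starting
from any point over $\gamma(0)$, we obtain successive lifts, which fit
together smoothly by the first step.

\emph{Each $S_x$ is simply connected.} Let $S'\to S_x$ be a connected
covering space. The map $q\colon\tN_x\to S_x$ lifts to $S'$. The lift is
constant on the fibers of $q$, since these are connected, and so it
descends to a section of $S'\to S_x$. Hence the covering is trivial.

The remaining assertions now follow from Proposition \ref{prop:int}.
\end{proof}

In the transversely complete case, the Hausdorff property passes from the
fibers $S_x$ to all of $S$, provided that it holds for $\tN$.

\begin{prop}\label{prop:haus}
Suppose that $N$ and $\tN$ are Hausdorff and that $\cF$ is transversely
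complete. If $\tF$ is weakly simple, then it is strictly simple.
\end{prop}

\begin{proof}
By Proposition \ref{prop:tc} (ii), Lemma \ref{lem:cont} and Theorem
\ref{theo:key} (iii), each $S_x$ is Hausdorff. Let $y_n\to y$ and
$y'_n\to y'$ in $\tN$, where $y_n$ is joined to $y'_n$ by a leafwise path
$\lambda_n$. As $q$ is open, it suffices to show that $q(y)=q(y')$. The
points $y$ and $y'$ lie in a common fiber $\tN_x$, and we shall move the
paths $\lambda_n$ into this fiber.

Take the family (\ref{eq:E}) at $p(y)$. The map $t\mapsto sE_t(p(y))$ is
a submersion at $0$. By the implicit function theorem there are
$t_n\to0$ with $E_{t_n}(p(y_n))\in N_x$ for large $n$. Choose continuous
local sections $\kappa$ and $\kappa'$ of $p$ whose images are
neighbourhoods of $y$ and $y'$. For large $n$, the leafwise paths
$$\lambda_{n,\tau}=E_{\tau t_n}\circ p\circ\lambda_n,\qquad\tau\in[0,1],$$
all start in the domain of $\kappa$ and end in the domain of $\kappa'$.
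Moreover, $y_n=\kappa p(y_n)$ and $y'_n=\kappa'p(y'_n)$.

Each path $\lambda_{n,\tau}$ lies in a fiber of $s$, so it lifts to a
leafwise path in $\tN$ which starts at $\kappa(\lambda_{n,\tau}(0))$. Let
$e_n(\tau)$ be the end point of this lift. Since all these lifts exist
and $p$ is a local homeomorphism of Hausdorff spaces, $e_n$ is
continuous, by the usual subdivision argument for the monodromy theorem.
Now $e_n$ and $\tau\mapsto\kappa'(\lambda_{n,\tau}(1))$ are two lifts
along $p$ of the same path, and both start at $y'_n$. As $\tN$ is
Hausdorff, they coincide. For $\tau=1$, this says that the points
$$\kappa\big(E_{t_n}p(y_n)\big)\qquad\text{and}\qquad
\kappa'\big(E_{t_n}p(y'_n)\big)$$
lie on a common leaf in $\tN_x$. They converge to $y$ and $y'$
respectively. Since $S_x$ is Hausdorff, $q(y)=q(y')$.
\end{proof}

\section{Proof of the main theorems}\label{sec:4}

We now apply the preceding two sections to the foliated submersion
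$\src\colon(G,\cF(\fh))\to M$ and its fiberwise universal cover $\tG$.
Proposition \ref{prop:MM} will be used without further mention.

\begin{proof}[Proof of Theorem \ref{theo:main}]
(i) This is Proposition \ref{prop:basic}. The regularity of the algebroid
was observed at the beginning of Section \ref{sec:2}.

(ii) Here the argument of \cite{MMb} carries over. Right translation by
an arrow $g\colon x\to y$ is an isomorphism of foliated manifolds
$\src^{-1}(y)\to\src^{-1}(x)$. By Proposition \ref{prop:basic}, it
induces a unique isomorphism of Lie algebroids
$\fb(G,\fh)|_{W_y}\to\fb(G,\fh)|_{W_x}$ compatible with $\omega$. These
isomorphisms form an action of $G$, which is smooth because $\omega$ is
an equivariant surjective submersion. Passing to the associated left
action and differentiating, we obtain an action of $\fg$ and a morphism
$$\fg\ltimes\omega\colon\fg\ltimes T^{\src}(G)\longrightarrow
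\fg\ltimes\fb(G,\fh).$$
By \cite[Lemma 4.1]{MMb}, for any source-connected Lie groupoid the
diagonal map $\fg\to\fg\ltimes T^{\src}(G)$ is a morphism over the unit
section. The composite of the two morphisms splits the projection onto
$\fg$. Its second component is the restriction of $\omega$ to $\fg$,
whose kernel is $\fh$.

(iii) and (iv). If $\fh$ is developable, then $\omega$ has the
continuation property by Theorem \ref{theo:key} (ii). By Theorem
\ref{theo:key} (iii), $\fb(G,\fh)$ is then integrable, with Hausdorff
source-simply connected integral. Conversely, if $\fb(G,\fh)$ is
integrable, then $\tF(\fh)$ is weakly simple by Theorem \ref{theo:key}
(i). If the other two conditions hold as well, it is strictly simple by
Theorem \ref{theo:key} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:complete}]
The assertion about compact source-fibers is Proposition \ref{prop:tc}
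(i). A complete form has the continuation property by Lemma
\ref{lem:cont}, so both equivalences follow from parts (i) and (iii) of
Theorem \ref{theo:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:tc}]
The first assertion is Proposition \ref{prop:tc} (ii). Assume (a). If
$\fb(G,\fh)$ is integrable, then $\tF(\fh)$ is weakly simple by Theorem
\ref{theo:key} (i), and hence strictly simple by Proposition
\ref{prop:haus}. The reverse implication is part of Theorem
\ref{theo:main} (iii). This proves (b).

Now assume (b), and apply it to the unit subgroupoid. The foliation of
$G$ by points is transversely complete, and $\fb(G,0)=T^{\src}(G)$ is
integrated by $G\times_MG$. So the foliation of $\tG$ by points is
strictly simple, which means that $\tG$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fol}]
Take for $M$ a point, so that $S=\tN/\tF$ has a single fiber. If $\cF$
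satisfies (R1), the assertion follows from Proposition \ref{prop:basic}
and Theorem \ref{theo:key}. It remains to show that (R1) holds whenever
$\tF$ is strictly simple.

The group $\Gamma$ of covering transformations acts on the connected
Hausdorff manifold $S$. The projectable vector fields on $N$ induce
$\Gamma$-invariant vector fields on $S$, and countably many of these, say
$Z_1,Z_2,\dots$, span all tangent spaces. If $\epsilon_i>0$ decreases
fast enough, the series $\sum\epsilon_iZ_i\otimes Z_i$ converges in the
$C^\infty$-topology, and its sum is dual to a $\Gamma$-invariant
Riemannian metric on $S$.

The isometry group of a connected Riemannian manifold is a Lie group
which acts smoothly and properly \cite{KN}. Let $K$ be the closure of the
image of $\Gamma$ in this group. It preserves every $Z_i$. An element of
$K$ which fixes a point therefore acts trivially on the tangent space at
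that point, and so is the identity. Hence $K$ acts freely and properly,
and $S\to S/K$ is a submersion onto a Hausdorff manifold whose fibers are
the closures of the $\Gamma$-orbits. The composite $\tN\to S/K$ descends
to a submersion $N\to S/K$. The inverse image in $\tN$ of a leaf of $\cF$
has the form $q^{-1}(\Gamma z)$, and it is dense in $q^{-1}(Kz)$ because
$q$ is open. So the fibers of $N\to S/K$ are the closures of the leaves.
\end{proof}

\begin{rem}
In the situation of Theorem \ref{theo:key} (iii), let $B$ be the
source-simply connected integral of $\fb$. Then $S$ and $B_\alpha$ are
both complete realizations with simply connected fibers, and Lemma
\ref{lem:dev} gives mutually inverse maps between them. Thus the space of
cosets in $\tG$ of the subgroupoid integrating $\fh$ is the union of the
source-fibers of $B$ along $\alpha(M)$.

If $G$ is source-compact and $\cF(\fh)$ is transversely complete, the
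Hausdorff condition in Theorem \ref{theo:complete} is automatic, by
Proposition \ref{prop:haus}. It is not automatic in general, by Example
\ref{exs} (1). We do not know whether source-compactness alone makes it
so.
\end{rem}

\end{document}
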